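\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hess}{Hess}

\title{\textbf{On $C^2$-generic incompleteness of closed Lorentzian manifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a time-orientable Lorentzian metric on a closed manifold is a $C^2$-limit of robustly null incomplete metrics, provided that some point lies on no closed timelike curve. If the first Betti number is not one, it is enough that some point lies on no null-homologous closed timelike curve. In particular, on a torus of any dimension, incompleteness is $C^2$-generic among the time-orientable metrics without contractible closed timelike curves.
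\end{abstract}

\emph{Keywords:} Lorentzian metrics; Geodesic completeness; Generic properties; Closed null geodesics; Horizons.

\section{Introduction and statement of the results}

A Lorentzian metric on a closed manifold need not be geodesically complete, and the classical completeness theorems all assume some symmetry. Marsden (\cite{Mar}) treated homogeneous metrics. Carri\`ere (\cite{Ca}) treated flat metrics, and Klingler (\cite{Kl}) extended his theorem to constant curvature. Romero and S\'anchez (\cite{RS}) obtained completeness from a timelike conformal Killing field. Burns and Matveev (\cite{BM}) ask which assumptions imply completeness in general.

Concerning perturbations, Beem and Ehrlich (\cite{BE}) showed that null completeness is stable, in the fine $C^1$-topology, for globally hyperbolic spacetimes. On closed surfaces the picture is the opposite one. Carri\`ere and Rozoy (\cite{CR}) related the completeness of a two-dimensional torus to the dynamics of its two null foliations. A hyperbolic closed leaf is an incomplete geodesic, so incompleteness is generic there. We refer to \cite{CS} for a survey of these stability questions.

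In this paper we study whether incompleteness is generic in dimension at least three. We use the $C^2$-topology, which controls the curvature and corresponds to the $C^1$-topology on the geodesic vector field. The null geodesics no longer form foliations of the manifold, and we know of no closing lemma for them in this topology. Rifford's closing lemma (\cite{R}) concerns $C^1$-small changes of a Riemannian metric, and Galloway (\cite{G}) constructed a Lorentzian three-torus without closed causal geodesics. We replace the closing lemma by an argument from causality theory.

\bigskip

Let $M$ be a closed connected manifold of dimension $n\geq 3$, with first Betti number $b_1(M)$. Metrics have signature $(-,+,\dots,+)$. They are time-orientable and, unless stated otherwise, of class $C^\infty$.

A metric is \emph{null complete} if the affine parameter of every inextendible null geodesic runs over $\R$. It is \emph{robustly incomplete} if it has a $C^2$-neighbourhood that contains no null complete metric. A metric is \emph{totally vicious} if every point lies on a closed timelike curve. We say that $h$ is \emph{narrower} than $g$ if every nonzero $h$-causal vector is $g$-timelike.

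\begin{theorem}\label{T1}
A metric $g$ on $M$ which is not totally vicious is a $C^2$-limit of robustly incomplete metrics narrower than $g$.
\end{theorem}

Many natural metrics, such as flat tori, are totally vicious, but their closed timelike curves are nontrivial in homology. Our main result covers them. Throughout, homology has real coefficients.

\begin{theorem}\label{T2}
Assume that $b_1(M)\neq 1$. Let $g$ be a metric for which some point of $M$ lies on no null-homologous closed timelike curve. Then $g$ is a $C^2$-limit of robustly incomplete metrics narrower than $g$.
\end{theorem}

A Lorentzian two-torus never has a contractible closed timelike curve. Thus the following corollary extends the two-dimensional statement, in the $C^2$-topology, to all dimensions.

\begin{corollary}
The robustly incomplete metrics are $C^2$-open and dense among the metrics on $\mathbb{T}^n$ without contractible closed timelike curves.
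\end{corollary}

Suhr (\cite{Su}) calls a metric \emph{class A} if it is totally vicious and its abelian cover is globally hyperbolic. He shows that these metrics form a $C^0$-open set, and that they are the compact quotients of spatially closed time-periodic spacetimes. They have no null-homologous closed timelike curves. Neither does a metric on $S^1\times\Sigma$ whose slices $\{\theta\}\times\Sigma$ are spacelike.

\begin{corollary}
If $b_1(M)\geq 2$, then the robustly incomplete metrics are $C^2$-open and dense among the class A metrics on $M$. If $b_1(\Sigma)\geq 1$, the same holds among the metrics on $S^1\times\Sigma$ with spacelike slices.
\end{corollary}

The two theorems also restrict the metrics for which completeness could be stable.

\begin{corollary}
If all the metrics in a $C^2$-neighbourhood of $g$ are null complete, then $g$ is totally vicious. If moreover $b_1(M)\neq1$, then every point lies on a null-homologous closed timelike curve.
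\end{corollary}

We do not settle the genericity problem for all metrics. Our method says nothing about totally vicious metrics when $b_1(M)=1$, or about metrics with a null-homologous closed timelike curve through every point. One of our two perturbations is small only in $C^2$, so we do not obtain the $C^r$-statements for $r\geq3$.

Section~\ref{tour} reduces the theorems to three propositions. The first two are perturbation results and are proved in Section~\ref{pl}. The third belongs to causality theory and is proved in Section~\ref{caus}.

\section{An outline of the proofs of the theorems}\label{tour}

We fix a Riemannian metric $e$ on $M$, which measures all lengths and distances, also on covering spaces. We also fix a future-directed timelike vector field $Z$, with flow $\phi_s$. Causal curves are future-directed, and $I^\pm$ denote the chronological future and past. We use the following standard facts (\cite{P,Mi}).

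\begin{itemize}
\item[(C1)] A Lipschitz causal curve that is not a reparametrized null geodesic is homotopic, with fixed ends, to a timelike curve.
\item[(C2)] A nonconstant uniform limit of uniformly Lipschitz causal curves is causal.
\item[(C3)] Let $K$ be a compact subset of a spacetime, with $K\subset I^+(K)$. Then $\partial I^+(K)$ is empty or is a closed achronal Lipschitz hypersurface. Each of its points is the future endpoint of a past-inextendible null geodesic contained in $\partial I^+(K)$, called a \emph{generator}.
\item[(C4)] Every compact spacetime has a closed timelike curve. In a connected totally vicious spacetime any point can be joined to any other by a timelike curve.
\end{itemize}

A null geodesic $\gamma\colon[0,\ell]\to M$ is \emph{closed} if $\dot\gamma(\ell)=\lambda\dot\gamma(0)$ for some $\lambda>0$. If $\lambda\neq1$, the affine lengths of its successive turns form a geometric progression, so it is incomplete.

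\begin{proposition}\label{P1}
A metric with a closed null geodesic is a $C^\infty$-limit of robustly incomplete metrics.
\end{proposition}

When there is no closed null geodesic we use a substitute. Let $N\to M$ be a connected covering and let $o\in N$ lie on a closed timelike curve of $N$. A \emph{horizon set} is a nonempty compact set $\Lambda\subset\partial I^+(o)$ which is a union of inextendible null geodesics and on which the covering map is injective. Either time orientation may be used in this definition.

\begin{proposition}\label{P2}
A null complete metric with a horizon set is a $C^2$-limit of robustly incomplete metrics.
\end{proposition}

\begin{proposition}\label{P3}
Let $\mathcal U$ be a nonempty $C^2$-open set of metrics for which $Z$ is timelike. Assume that each of them satisfies the hypotheses of Theorem~\ref{T1} or of Theorem~\ref{T2}, and that none has a closed null geodesic. Then all the metrics in some nonempty open set $\mathcal V\subset\mathcal U$ have a horizon set.
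\end{proposition}

Let us deduce the theorems. Suppose that $g$ satisfies the hypotheses of one of them, but not the conclusion. For small $t>0$ the metric $g+te$, and every metric close enough to it, is narrower than $g$. Hence there is a nonempty $C^2$-open set $\mathcal U$ of metrics narrower than $g$, with $Z$ timelike, none of which is robustly incomplete.

The hypotheses pass to narrower metrics. By Proposition~\ref{P1} no element of $\mathcal U$ has a closed null geodesic, so Proposition~\ref{P3} gives an open set $\mathcal V$. By the choice of $\mathcal U$, the null complete metrics are dense in it. Thus $\mathcal V$ contains one of them, and Proposition~\ref{P2} produces a robustly incomplete metric in $\mathcal U$. This contradiction proves Theorems~\ref{T1} and~\ref{T2}.

\section{Perturbation lemmas}\label{pl}

\subsection{The normalized null flow}

For a metric $h$ with $Z$ timelike, and a covector $p$ at $x$, put
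$$H_h(x,p)=\tfrac12\,h^{-1}(p,p),\qquad \kappa_h(x,p)=\tfrac12\,(L_Zh^{-1})(p,p).$$
The function $\kappa_h$ is the derivative of $H_h$ along the cotangent lift of $Z$. The form $H_h$ is positive definite on $\{p(Z)=0\}$. So it is convex on each hyperplane $\{p(Z)=\mathrm{const}\}$, and the set
$$\mathcal L_h=\{(x,p):\ p(Z)=1,\ H_h(x,p)=0\}$$
is compact. The \emph{normalized null flow} on $\mathcal L_h$ is given by
\begin{equation}\label{flow}
\dot x=-\partial_pH_h,\qquad \dot p=\partial_xH_h-\kappa_h\,p .
\end{equation}
Its orbits project to the future-directed null geodesics, parametrized so that $h(\dot x,Z)=-1$. Indeed, if $a>0$ solves $\dot a=\kappa_ha$, then $(x,ap)$ solves the Hamilton equations of $-H_h$ with respect to the parameter
\begin{equation}\label{aff}
\int\frac{ds}{a(s)} .
\end{equation}
This is therefore an affine parameter. In particular, the geodesic is incomplete if $a$ grows exponentially in one of the two time directions.

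Given a metric $g$ and a small function $f$, we define $g^f$ by $(g^f)^{-1}=g^{-1}+2fZ\otimes Z$. Equivalently,
\begin{equation}\label{gf}
g^f(v,v)=g(v,v)-\frac{2f}{1+2fg(Z,Z)}\,g(Z,v)^2 .
\end{equation}
We have
\begin{equation}\label{Hf}
H_{g^f}=H_g+f\,p(Z)^2,\qquad \kappa_{g^f}=\kappa_g+(Zf)\,p(Z)^2 .
\end{equation}
Substituting in (\ref{flow}) we obtain the following lemma. In the manner of Franks' lemma (\cite{F}), it changes a multiplier along an orbit without moving the orbit.

\begin{lemma}\label{boost}
Let $(x,p)\in\mathcal L_g$, and assume that $f(x)=0$ and $df_x=\chi p$ for some $\chi\in\R$. Then the vector fields (\ref{flow}) of $g$ and $g^f$ agree at $(x,p)$, and $\kappa_{g^f}(x,p)=\kappa_g(x,p)+\chi$.
\end{lemma}

\subsection{Closed null geodesics}

\begin{proof}[Proof of Proposition~\ref{P1}]
The geodesic $\gamma$ comes from a periodic orbit $(x(s),p(s))$ of (\ref{flow}), which we take with its least period. Then $\lambda=\exp\int\kappa_g\,ds$. At a double point of $\gamma$ the velocities are not parallel, so there are finitely many double points.

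Since $p(\dot x)=0$, there is a function $f$, supported near an arc without double points, such that $f=0$ and $df=\chi(s)p(s)$ along the curve, with $\chi\geq0$ and $\chi\not\equiv0$. Applying Lemma~\ref{boost} to a small multiple of $f$, we may assume that $\lambda\neq1$.

It remains to arrange that $1$ is not an eigenvalue of the linearized Poincar\'e map. The orbit will then persist, with $\lambda\neq1$, under $C^2$-small changes of the metric.

We use an affine parameter $s\in[0,\ell]$. A fixed vector of the linearized Poincar\'e map is represented by a Jacobi field $Y$ such that $g(Y',\dot\gamma)=0$ and, modulo $\dot\gamma$,
\begin{equation}\label{bc}
Y(\ell)=Y(0),\qquad Y'(\ell)=\lambda Y'(0).
\end{equation}
The constant $g(Y,\dot\gamma)$ equals $\lambda$ times itself, so it vanishes. Thus $Y$ defines a section of the Euclidean bundle $\dot\gamma^\perp/\R\dot\gamma$, and the fixed vector is zero if this section is zero.

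Let $E\subset[0,\ell]$ be a small neighbourhood of the parameters of the double points. Choose a new function $f\geq0$, vanishing on $\gamma$, such that $K=g(Z,\dot\gamma)^2\Hess f$ is at least the identity on $\dot\gamma^\perp/\R\dot\gamma$ outside $E$. The metric $g^{\sigma f}$ has the same $1$-jet as $g$ along $\gamma$. By (\ref{gf}), its Jacobi equation on this bundle is
\begin{equation}\label{jac}
Y''+RY+\sigma KY=0,
\end{equation}
where $R$ is the curvature operator of $g$. We consider this linear equation for all real $\sigma$.

Let $\sigma<0$ and let $Y$ solve (\ref{bc}) and (\ref{jac}). Multiply by $\lambda^{-s/\ell}Y$ and integrate by parts. The boundary terms cancel, and we get
$$\int|Y'|^2+|\sigma|\int\langle KY,Y\rangle\leq C\int|Y|^2,$$
with $C$ independent of $E$, $f$ and $\sigma$. On the other hand,
$$\int|Y|^2\leq\int\langle KY,Y\rangle+|E|\sup|Y|^2\leq\int\langle KY,Y\rangle+C|E|\int(|Y|^2+|Y'|^2).$$
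If $E$ is small and $|\sigma|$ is large, these inequalities force $Y=0$. The determinant of the problem (\ref{bc})--(\ref{jac}) is analytic in $\sigma$, and we have just seen that it is not identically zero. Hence it is nonzero for all small $\sigma\neq0$.
\end{proof}

\subsection{Horizon sets}

We now prove Proposition~\ref{P2}. Let $g$ be null complete and let $\Lambda\subset\Omega=\partial I^+(o)\subset N$ be a horizon set. The covering map is injective on a neighbourhood of $\Lambda$, which we identify with its image in $M$. We write $d(x)=\dist(x,\Lambda)$. Let $A\subset\mathcal L_g$ be the compact invariant set of orbits that project into $\Lambda$. It projects onto $\Lambda$.

Each orbit of $Z$ meets the achronal hypersurface $\Omega$ at most once. So the condition $\phi_{-u(x)}(x)\in\Omega$ defines a locally Lipschitz function $u$ near $\Omega$. It satisfies $u\circ\phi_s=u+s$, and it is nonnegative on the causal future of $\Omega$.

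The first two items of the next lemma are the analogue of Mather's graph theorem (\cite{Mat}). Differences of points are taken in a finite atlas.

\begin{lemma}\label{graph}
\begin{enumerate}
\item If $(y,p)\in A$ and $x$ is close to $y$, then
$$|u(x)-p(x-y)|\leq C|x-y|^2 .$$
\item The set $A$ is the graph of a Lipschitz map $y\mapsto p_y$ over $\Lambda$.
\item At the points $x$ near $\Lambda$ where $u$ is differentiable,
$$H_g(x,du)=u\,\kappa_g(x,du)+O(u^2),$$
and the distance from $(x,du)$ to $A$ tends to zero with $d(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y^-,y^+\in\Lambda$ be the points of the geodesic of $(y,p)$ at a fixed small time before and after $y$. Near $y$, the future light cone of $y^-$ and the past light cone of $y^+$ are smooth hypersurfaces, with uniform bounds, and both are tangent to $\ker p$ at $y$. Define smooth functions $u^-$ and $u^+$ from them in the way $u$ was defined from $\Omega$. As $\Omega$ is achronal and contains $y^\pm$, we have $u^-\leq u\leq u^+$. Since $u^\pm(y)=0$ and $du^\pm_y=p$, item 1 follows.

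In particular $p=du_y$ is determined by $y$. Let $y,y'\in\Lambda$ and $r=|y-y'|$. Applying item 1 at both points gives $|(p_y-p_{y'})(x-y)|\leq Cr^2$ whenever $|x-y|\leq r$. This proves item 2.

Let $u$ be differentiable at $x$, and hence at $x_0=\phi_{-u(x)}(x)\in\Omega$. The covector $du_{x_0}$ is nonnegative on the future cone, vanishes on the tangent to a generator ending at $x_0$, and takes the value $1$ on $Z$. So it is the element of $\mathcal L_g$ that corresponds to this generator. Transporting it by the cotangent lift of $\phi$ gives the formula in item 3.

Finally, let such points $x$ converge to $y\in\Lambda$. Any limit $(y,p')$ of $(x,du)$ lies in $\mathcal L_g$, and its past orbit projects into $\Omega$. Then $du_y$ vanishes on the velocity of this orbit, and so $p'=p_y$.
\end{proof}

By items 1 and 2 and Whitney's extension theorem, there is $w\in C^{1,1}(M)$ with $w(y)=0$ and $dw_y=p_y$ for all $y\in\Lambda$. Squaring a regularized distance gives $\psi\in C^{1,1}(M)$ comparable to $d^2$. For both constructions see \cite[Chapter VI]{St}. Near $\Lambda$ we have
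\begin{equation}\label{wpsi}
|w-u|\leq C_1d^2,\qquad d^2\leq\psi\leq C_1d^2 .
\end{equation}
For $0<\delta\leq\eps\leq\eps_0$, with $\eps_0$ small, we define the $C^{1,1}$ metric
$$g^*=g^f,\qquad f=\delta w-\eps\psi .$$
By Lemma~\ref{boost}, the term $\delta w$ adds $\delta$ to $\kappa$ on $A$. The term $-\eps\psi$ narrows the cones away from $\Lambda$, like Ma\~n\'e's potentials that vanish on a minimizing set (\cite{Man}). We will show that, when $\delta$ is small compared with $\eps$, this forces every nearby metric to have an invariant set close to $A$.

The first step says that reaching a point at distance $r$ from $\Lambda$ costs a delay of order $r^2$.

\begin{lemma}\label{reach}
There are $C_0\geq1$ and $r_0>0$, independent of $\eps$ and $\delta$, with the following property. Let $y\in\Lambda$, $r=\dist(x,y)\leq r_0$ and $\vartheta>0$. Assume that
$$\|h-g^*\|_{C^0}\leq\vartheta,\qquad u(x)\geq C_0(r^2+\vartheta).$$
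Then there is an $h$-timelike curve from $\phi_\vartheta(y^-)$ to $x$ contained in $\{d\leq C_0r\}$.
\end{lemma}

\begin{proof}
We keep the notation $y^-$, $u^-$ of the previous proof. Let $\gamma\colon[0,1]\to N$ be the short $g$-null geodesic from $y^-$ to $\phi_{-u^-(x)}(x)$. It stays within $Cr$ of $\Lambda$, and $-g(Z,\dot\gamma)$ lies between two positive constants.

Let $\xi(s)=\phi_{b(s)}(\gamma(s))$, where $b(0)=\vartheta$, $b(1)=u^-(x)\leq Cr$ and $0\leq\dot b\leq1$. Then $d(\xi)\leq Cr$ and $u(\xi)\geq0$, so $f(\xi)\geq-Cr^2$ by (\ref{wpsi}). Moreover,
$$g(\dot\xi,\dot\xi)=(\phi_b^*g)(\dot\gamma+\dot bZ,\dot\gamma+\dot bZ)\leq-c\,\dot b+Cb .$$
Using (\ref{gf}) and $\vartheta\leq b$ we obtain
$$h(\dot\xi,\dot\xi)\leq-c\,\dot b+C(b+r^2).$$

Fix $B>\max(1,C/c)$ and take $b(s)=e^{Bs}(\vartheta+r^2+\mu)-r^2-\mu$. Since $u^-(x)\geq u(x)-Cr^2$, a large $C_0$ allows us to choose $\mu\geq0$ with $b(1)=u^-(x)$. Then $\dot b\geq B(b+r^2)$, and $\dot b\leq1$ if $r_0$ is small. So $\xi$ is $h$-timelike.
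\end{proof}

From now on we fix $\eps$ and put
\begin{equation}\label{delta}
\delta=\frac{\eps}{8\max(C_0,C_1)} .
\end{equation}
Let $X=-g^{-1}dw$ and $k(x)=\kappa_g(x,dw)$. Both are Lipschitz on $M$, and the orbits of $X$ in $\Lambda$ are the projections of the orbits in $A$. The next lemma is the only place where completeness is used.

\begin{lemma}\label{rho}
There is a smooth function $\rho>0$ on $M$ such that $|k+X\log\rho|<\delta/4$ on $\Lambda$.
\end{lemma}

\begin{proof}
If an ergodic measure on $A$ gave $\kappa_g$ a nonzero integral, then by (\ref{aff}) its typical orbit would be incomplete. So all invariant measures give it integral zero, and the time averages of $k$ tend to zero uniformly on $\Lambda$.

Choose $T$ such that the average $k_T=\frac1T\int_0^Tk\circ X^s\,ds$ satisfies $|k_T|<\delta/4$ on $\Lambda$, where $X^s$ is the flow of $X$. The Lipschitz function
$$v=\frac1T\int_0^T(T-s)\,k\circ X^s\,ds$$
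satisfies $Xv=k_T-k$. Since $dv$ is bounded, and $X$ and $Xv$ are continuous, the mollifications $v_j$ of $v$ satisfy $Xv_j\to Xv$ uniformly. We take $\rho=e^{v_j}$ with $j$ large.
\end{proof}

\begin{lemma}[Main perturbation lemma]\label{main}
Every smooth metric $h$ which is sufficiently $C^1$-close to $g^*$ is null incomplete.
\end{lemma}

\begin{proof}
We will choose a small $\theta>0$, and then require $\eta=\|h-g^*\|_{C^1}$ to be small compared with $\theta$. In this proof the positive constants $c$ and $C$ may depend on $\eps$, $\delta$ and $\rho$, but not on $\theta$ or $h$.

\medskip
\emph{Step 1: a Hamilton--Jacobi inequality.}
Put $z=u/\rho$. Where $u$ is differentiable, let $q=\rho\,dz=du-u\,d\log\rho$. Then $q(Z)=m$, where $m=1-u\,Z\log\rho$ is a continuous function. By Lemma~\ref{graph},
$$H_g(x,q)=u\,\bigl(\kappa_g(x,du)-g^{-1}(du,d\log\rho)\bigr)+O(u^2).$$
The expression in brackets approaches $k+X\log\rho$ as $x$ approaches $\Lambda$. By (\ref{wpsi}) and (\ref{delta}) we also have $f\leq\delta u-\frac78\eps d^2$. Using (\ref{Hf}) and Lemma~\ref{rho}, we find an open neighbourhood $V$ of $\Lambda$, independent of $\theta$ and $h$, on which $\frac12\leq m\leq2$ and
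\begin{equation}\label{HJ}
H_h(x,q)\leq\delta u+\frac\delta2|u|-\frac\eps2d^2+C\eta .
\end{equation}

Let $\partial z(x)$ be Clarke's generalized gradient, that is, the convex hull of the limits of $dz$ at $x$. Since $H_h$ is convex on $\{q(Z)=m\}$, inequality (\ref{HJ}) holds for all $x\in V$ and all $q\in\rho\,\partial z(x)$. We recall the chain rule (\cite[Chapter 2]{Cl}): along a Lipschitz curve $\xi$ we have, at almost every time, $\rho\,\dot z=q(\dot\xi)$ for some such $q$.

\medskip
\emph{Step 2: a future set.}
Let $y(s)$ be an orbit of $X$ in $\Lambda$. Put $b(s)=\theta\rho(y(s))$ and $\xi(s)=\phi_{b(s)}(y(s))$. On $\Lambda$ we have $(L_Zg)(X,X)=-2k$ and $g(X,Z)=-1$. Also $f(\xi)=\delta b+O(\theta^2)$. Hence
$$g^*(\dot\xi,\dot\xi)=-2b\,(k+X\log\rho+\delta)+O(\theta^2)\leq-\delta b .$$
So all these curves are $h$-timelike. Their union $\Lambda_\theta$ is compact. Let $F$ be its chronological future in the spacetime $(V,h)$. Then $\Lambda_\theta\subset F$, and (C3) applies to the boundary $\partial F$ of $F$ in $V$.

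Where $z\leq-\theta$, the right-hand side of (\ref{HJ}) is negative. There $q$ is positive on future causal vectors, so $z$ increases along $h$-causal curves. As $z>0$ on $\Lambda_\theta$, it follows that $z\geq-\theta$ on $F\cup\partial F$.

Fix $r_1\leq r_0$ such that $\{d\leq C_0r_1\}\subset V$. For $x\in\partial F$ with $d(x)\leq r_1$ we apply Lemma~\ref{reach}, taking for $y$ a nearest point of $\Lambda$, and $\vartheta=\theta\rho(y^-)$. Since $x\notin F$, we obtain
\begin{equation}\label{front}
-C\theta\leq u\leq C_0d^2+C\theta\qquad\text{on }\partial F\cap\{d\leq r_1\}.
\end{equation}

The $Z$-orbit of a point of $\Lambda$ passes from $\{z<-\theta\}$ to $\Lambda_\theta$ within distance $C\theta$ of that point. So there is $x_0\in\partial F$ with $d(x_0)\leq C\theta$.

\medskip
\emph{Step 3: the generator stays close to $A$.}
Let $(x(s),p(s))$, $s\leq0$, be the orbit in $\mathcal L_h$ of a generator of $\partial F$ ending at $x_0$. We follow it backwards as long as $d\leq r_1$. If $q(Z)=m$, then $q-mp$ annihilates $Z$, and therefore
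$$m\,q(\dot x)=H_h(x,q-mp)-H_h(x,q)\geq c\,|q-mp|^2-H_h(x,q).$$
By (\ref{front}) and (\ref{delta}),
$$\delta u+\tfrac\delta2|u|\leq\tfrac\eps4d^2+C\theta .$$

Let $D(s)$ be the distance from $(x(s),p(s))$ to $A$. Lemma~\ref{graph} gives $D\leq C|q-mp|+\omega(d)$ for all $q\in\rho\,\partial z(x)$, where $\omega(r)\to0$ as $r\to0$. Combining these estimates with (\ref{HJ}), we get, at almost every time,
\begin{equation}\label{key}
\dot z\geq c\,\bigl(d^2+(D-\omega(d))_+^2\bigr)-C\theta .
\end{equation}

By (\ref{front}) we have $z\leq C(d^2+\theta)$. Hence there is a constant $C_2$ such that $\dot z>0$ whenever $z>C_2\theta$, and such that $z(x_0)\leq C_2\theta$. It follows that $z\leq C_2\theta$ at all the earlier times under consideration. Since also $z\geq-\theta$, integrating (\ref{key}) gives
\begin{equation}\label{int}
\int_J\bigl(d^2+(D-\omega(d))_+^2\bigr)\,ds\leq C\theta
\end{equation}
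for every interval $J$ of such times with length at most one.

The functions $d(x(s))$ and $D(s)$ are Lipschitz, uniformly in $h$, and $d(x_0)\leq C\theta$. So (\ref{int}) implies $d\leq C\theta^{1/3}$, which is less than $r_1$ for small $\theta$. The generator is past-inextendible in $V$, so these estimates hold for all $s\leq0$. Using (\ref{int}) again, we see that $\sup_{s\leq0}D(s)$ tends to zero with $\theta$.

\medskip
\emph{Step 4: conclusion.}
The $\alpha$-limit set $A_h$ of this orbit is a nonempty compact invariant subset of $\mathcal L_h$, and it lies in an arbitrarily small neighbourhood of $A$. On $A$ we have
$$\kappa_{g^*}+d\log\rho(\dot x)=k+\delta+X\log\rho>\tfrac34\delta .$$
This expression depends continuously on $(x,p)$ and on the $1$-jet of the metric. Hence $\kappa_h+d\log\rho(\dot x)\geq\delta/2$ on $A_h$. Along any orbit in $A_h$ the function $a\rho$ therefore grows exponentially. By (\ref{aff}), the corresponding null geodesic is future incomplete.
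\end{proof}

\begin{proof}[Proof of Proposition~\ref{P2}]
The $C^{1,1}$-norm of $f$ is at most $C\eps$, with $C$ independent of $\eps$. Its mollifications $f_j$ converge to $f$ in $C^1$ and have $C^2$-norm at most $C\eps$. By Lemma~\ref{main}, the smooth metric $g^{f_j}$ is robustly incomplete for large $j$. Its $C^2$-distance from $g$ is $O(\eps)$, and $\eps$ is arbitrarily small.
\end{proof}

\section{Proof of Proposition~\ref{P3}}\label{caus}

\subsection{Homology classes of closed timelike curves}

We denote by $S(h)\subset H_1(M)$ the set of classes of closed $h$-timelike curves. It consists of integral classes. The cone that it generates goes back to Sullivan (\cite{Sul}), and was studied for Lorentzian metrics by Suhr (\cite{Su}).

Given $g$, we write $g_t=g-te$ for small $t\geq0$. If $s<t$, then $g_s$ is narrower than $g_t$, so $S(g_s)\subset S(g_t)$.

\begin{lemma}\label{wide}
Given $s<t$, there is $r>0$ such that the following holds in every covering space of $M$. If a $g_s$-causal curve of length at least $1$ joins $x$ to $y$, then a $g_t$-timelike curve joins $x'$ to $y'$ whenever $\dist(x,x')\leq r$ and $\dist(y,y')\leq r$.
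\end{lemma}

\begin{proof}
It suffices to work in the universal cover, and to modify the first and last arcs of length $\frac12$. Up to deck transformations, any sequence of $g_s$-causal arcs of length $\frac12$ has a convergent subsequence. The limit is not constant, because causal curves in a small ball are short. By (C2) it is $g_s$-causal, so its ends are joined by a $g_t$-timelike curve. This is an open condition on the two ends, and the existence of a uniform $r$ follows.
\end{proof}

\begin{lemma}\label{dec}
Given $s<t$, there are a finite set $\Phi\subset S(g_t)$ and $c>0$ with the following property. The class of any closed $g_s$-causal curve of length $\ell\geq1$ is a sum of at least $c\ell$ elements of $\Phi$, repetitions allowed.
\end{lemma}

\begin{proof}
Take $r$ from Lemma~\ref{wide} and a finite $r$-dense set $P\subset M$. Consider the finite directed graph with vertex set $P$ whose edges are the homotopy classes of paths that contain both a $g_t$-timelike curve and a curve of length at most $2+2r$. Let $\Phi$ be the set of homology classes of its simple cycles.

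Cut the given curve into $\lfloor\ell\rfloor$ arcs of equal length, and move each division point to $P$ along a path of length at most $r$. By Lemma~\ref{wide} we obtain a closed walk with $\lfloor\ell\rfloor$ edges in the same homology class. It decomposes into at least $\lfloor\ell\rfloor/\#P$ simple cycles.
\end{proof}

The next lemma is our criterion for the existence of a horizon set.

\begin{lemma}\label{face}
Let $t>0$, and let $L\subset H_1(M)$ be a subspace spanned by integral classes. Assume that
\begin{itemize}
\item[(a)] $S(g)\cap L\neq\emptyset$;
\item[(b)] if $\beta,\beta'\in S(g_t)$ and $\beta+\beta'\in L$, then $\beta\in L$;
\item[(c)] either $L\neq H_1(M)$ or $g$ is not totally vicious.
\end{itemize}
Then $g$ has a horizon set.
\end{lemma}

\begin{proof}
Let $N$ be the covering associated with the subgroup of loops whose class lies in $L$. By (a), some point $o\in N$ lies on a closed $g$-timelike curve. Taking futures and pasts with respect to $g$, put
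$$W=I^+(o)\cap I^-(o),\qquad Q=\overline{I^+(o)}\cap\overline{I^-(o)} .$$

A timelike curve that starts or ends at $o$ can be made arbitrarily long. So Lemma~\ref{wide} gives $r>0$ such that every point of the $r$-neighbourhood $Q_r$ of $Q$ is joined to $o$, in both directions, by $g_t$-timelike curves.

Suppose that $x,x'\in Q_r$ have the same projection. Take $g_t$-timelike curves from $x$ to $x'$ and from $x'$ to $x$. They project to closed curves whose classes satisfy $\beta+\beta'\in L$. By (b) we have $\beta\in L$, which means that $x=x'$. Thus the covering map is injective on $Q_r$. As $M$ has finite volume, $Q$ is bounded, and therefore compact.

The open set $W$ is nonempty, and it is different from $N$. Indeed, if $L\neq H_1(M)$, then $N$ is not compact. Otherwise $N=M$, and by (c) some point lies on no closed timelike curve. Take $y\in\partial W$. Reversing the time orientation if necessary, we may assume that $y\notin I^+(o)$. Then $y\in\partial I^+(o)$.

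By (C3), a past-inextendible generator of $\partial I^+(o)$ ends at $y$. Each of its points $x$ satisfies $I^-(x)\subset I^-(y)\subset I^-(o)$. So the generator lies in the compact set $Q\cap\partial I^+(o)$. Its $\alpha$-limit set for the normalized null flow projects to a horizon set.
\end{proof}

\subsection{Proof of Proposition~\ref{P3}}

For $h\in\mathcal U$, let $R(h)$ be the set of classes in $S(h)$ that occur in some relation
$$\sum_i m_i\beta_i=0,\qquad \beta_i\in S(h),\quad m_i>0 .$$
Let $L(h)$ be the span of $R(h)$. Every element of $L(h)$ is a nonnegative combination of elements of $R(h)$. Put $\nu(h)=\dim L(h)$ if $R(h)\neq\emptyset$, and $\nu(h)=-1$ otherwise.

A closed timelike curve remains timelike for nearby metrics, so $\nu$ is lower semicontinuous. Hence the set $\mathcal V\subset\mathcal U$ on which $\nu$ is maximal is open and nonempty. Let $g\in\mathcal V$, and choose $\tau>0$ such that $g_t\in\mathcal V$ for $0\leq t\leq2\tau$. We will find a subspace $L$ to which Lemma~\ref{face} applies with $t=\tau$.

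If $g$ is not totally vicious, we take $L=H_1(M)$ and use (C4). So assume that $g$ is totally vicious. Then $g$ satisfies the hypotheses of Theorem~\ref{T2}. That is, $b_1(M)\neq1$ and some point $x_*$ lies on no null-homologous closed timelike curve.

\medskip
\emph{First case: $R(g)\neq\emptyset$.}
We take $L=L(g)$, which satisfies (a). It is contained in $L(g_\tau)$ and has the same dimension, so the two spaces are equal. Let $\beta,\beta'\in S(g_\tau)$ with $\beta+\beta'\in L$. Then $-(\beta+\beta')$ is a nonnegative combination of elements of $S(g_\tau)$. Thus $\beta\in R(g_\tau)\subset L$, which is (b).

To prove (c), suppose that $L=H_1(M)$. Then there are finitely many closed timelike curves whose classes $\beta_i$ generate $H_1(M)$ as a convex cone. By (C4), some closed timelike curve through $x_*$ meets all of them. Let $\beta_0$ be its class. Since these classes are integral, there is a relation $m_0\beta_0+\sum m_i\beta_i=0$ with integers $m_0>0$ and $m_i\geq0$. Concatenating the curves with these multiplicities gives a null-homologous closed timelike curve through $x_*$, a contradiction.

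\medskip
\emph{Second case: $R(g)=\emptyset$.}
Now also $R(g_{2\tau})=\emptyset$, so $0$ is not in the convex hull of $S(g_{2\tau})$. This set is nonempty by (C4). Hence $b_1(M)\neq0$, and so $b_1(M)\geq2$.

Apply Lemma~\ref{dec} with $s=\tau$ and $t=2\tau$. Some linear form is positive on the finite set $\Phi$. Therefore the closed $g_\tau$-causal curves in any given class have bounded length.

We claim that $S(g_\tau)=S(g)$. The argument is the familiar one that the first closed causal curve to appear is a null geodesic (compare \cite{H}). Suppose that $\beta\in S(g_\tau)\setminus S(g)$, and let
$$t_*=\inf\{t\geq0:\ \beta\in S(g_t)\}.$$
Then $\beta\notin S(g_{t_*})$. This holds by assumption if $t_*=0$, and by openness otherwise. Take closed $g_{t_j}$-timelike curves of class $\beta$, with $t_j$ decreasing to $t_*$. Their lengths are bounded, so a subsequence converges to a closed Lipschitz curve of class $\beta\neq0$. By (C2) the limit is $g_t$-causal for all $t>t_*$, and hence $g_{t_*}$-causal. By (C1), applied with every choice of base point, it is a closed null geodesic of $g_{t_*}$, up to parametrization. This is impossible, because $g_{t_*}\in\mathcal U$. The claim follows.

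Now apply Lemma~\ref{dec} with $s=0$ and $t=\tau$, replacing short curves by their iterates. By the claim, the convex cone generated by $S(g_\tau)$ is generated by a finite subset of $S(g)$. This cone contains no line, so one of the generators, say $\beta_1$, spans an extreme ray. We take $L=\R\beta_1$. Condition (a) holds because $\beta_1\in S(g)$, condition (b) because the ray is extreme, and condition (c) because $b_1(M)\geq2$.

In all cases Lemma~\ref{face} gives a horizon set for $g$, which proves Proposition~\ref{P3}.\qed

\end{document}
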